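# Combinatorial Duality and Intersection Product without Hard Lefschetz

Claude

*Autonomous unpublished manuscript*

**Abstract:** Barthel, Brasselet, Fieseler and Kaup constructed a natural intersection product on the real intersection cohomology of a quasi-convex fan, deriving its naturality from the Hard Lefschetz Theorem. We construct the product over every field and every complete discrete valuation ring, where that theorem may fail, and we allow non-convex cones. On rational fans of dimension at most $n$, the theory can be made functorial if and only if the residue characteristic is zero or exceeds $n$. It is then unique up to natural isometry. We also replace quasi-convex fans by arbitrary oriented manifolds with boundary, for which we determine the radical of the reduced pairing.

## Introduction

The intersection cohomology of fans was developed in [BBFK₁] and [BreLu₁] in order to interpret Stanley's generalized $h$-vector [St] without a toric variety. Its basic object is the minimal extension sheaf $\mathcal E$. The main theorem of [BBFK₂], see also [BreLu₂], concerns a quasi-convex real fan $\Delta$ of dimension $n$. Assuming the Hard Lefschetz Theorem below dimension $n$, it provides a natural dual pairing between the free modules $\mathcal E(\Delta)$ and $\mathcal E(\Delta,\partial\Delta)$.

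For convex cones and real coefficients, that assumption is Karu's theorem [Ka₁]. For complete real fans, Maxim and Wood [MW] have recently determined the signature of the pairing as well. Two restrictions remain. First, the consequence of Hard Lefschetz that yields naturality is false for non-convex cones, and it is false modulo every prime already in dimension two. Second, without quasi-convexity the pairing can degenerate on passing from equivariant to ordinary intersection cohomology. We describe what happens in both situations.

We use the following notation, explained in section 0. The ring $R$ is a field or a complete discrete valuation ring, with residue field $\kappa$ of characteristic $p\ge0$. A *fan over $R$* is the cone over a finite regular cell complex $X$, together with compatible "linear spans" of its cones in a free $R$-module $V$ of rank $n$. Real fans, rational fans with coefficients in $R$, and polytopal complexes in any Euclidean space provide examples. We put $A=S(V^*)$, with linear forms in degree **one**. A *duality correlation* is a compatible family of local pairings on $\mathcal E$, see 2.1. In this introduction, $n\ge2$.

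**Poincaré Duality Theorem.** *Let $\Delta$ be a fan over $R$.*

*(a) The sheaf $\mathcal E$ has a symmetric duality correlation. If $\Delta$ is normal and oriented, then every duality correlation gives a dual pairing*
$$\mathcal E(\Delta)\times\mathcal E(\Delta,\partial\Delta)\longrightarrow A\otimes\det V^*\cong A[-n]\tag{PD}$$
*of reflexive $A$-modules. These are free if $X$ is Cohen–Macaulay over $\kappa$.*

*(b) Let $p\ne2$, and let $b,b'$ be symmetric duality correlations. There is exactly one $b$-self-adjoint automorphism $\psi$ of $\mathcal E$ that is the identity at the zero cone and satisfies $b'(s,t)=b(\psi s,\psi t)$.*

*(c) There is only one duality correlation if and only if, for each non-zero cone $\sigma$,*
$$\text{the stalk $E_\sigma$ is generated in degrees $<\tfrac12\dim\sigma$.}\tag{V}$$

Condition (V) is what [BBFK₂, 3.6] deduces from Hard Lefschetz. By (c), uniqueness in the sense of that article cannot hold without it. Naturality in the sense of functoriality does survive, and we find its exact range.

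**Naturality Theorem.** *If $p=0$ or $p>n$, then $\mathcal E$ and a symmetric duality correlation can be chosen functorially on all rational fans of dimension at most $n$. Any two such choices are naturally isometric. If $0<p\le n$, then not even the sheaf $\mathcal E$ can be chosen functorially.*

For instance, the $n$-dimensional complete rational fans carry a functorial unimodular intersection product over $\mathbf Z_p$ for every prime $p>n$, whatever their singularities. The other hypotheses on $R$ are needed too: part (b) above fails in characteristic two, and part (a) fails over $\mathbf Z$, see 3.4.

Now let $R$ be a field. Reduce (PD) modulo the polynomials of positive degree, and let $IH(\Delta)$ and $IH(\Delta,\partial\Delta)$ be the quotients of the two factors by the radicals of the reduced pairing. These quotients are dual to each other. The next result says how large they are.

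**Radical Theorem.** *Let $X$ be a connected oriented homology manifold of dimension $n-1$ over the field $R$, possibly with boundary. In degree $k<n$, the two radicals have the dimensions*
$$\binom nk\tilde\beta_{k-1}(X)\qquad\text{and}\qquad\binom nk\tilde\beta_{k-1}(X,\partial X),$$
*and they vanish in degrees $k\ge n$. If $\sum h_kt^k/(1-t)^n$ is the Hilbert series of $\mathcal E(\Delta)$, then for $k<n$,*
$$\dim IH^k(\Delta)=\dim IH^{n-k}(\Delta,\partial\Delta)=h_k-\binom nk\sum_{j=1}^k(-1)^{k-j}\tilde\beta_{j-1}(X).$$

For arbitrary fans, Theorem 4.2 bounds the deviation from these radical dimensions by the homology of links. Finally, refinements behave as follows.

**Compatibility Theorem.** *Let $p\neq2$, let $\pi:\hat\Delta\to\Delta$ be a refinement of normal oriented fans, and fix symmetric duality correlations on $\mathcal E$ and $\hat{\mathcal E}$. Every homomorphism $\iota:\mathcal E\to\pi_*\hat{\mathcal E}$ that is the identity at the zero cone determines an automorphism $\psi$ of $\mathcal E$ such that $\iota\psi^{-1}$ preserves the intersection products. Such homomorphisms exist, and $\psi=\mathrm{id}$ if $\Delta$ satisfies* (V).

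Several parts of this picture have precedents. For real fans with convex cones, part (a) is contained in [BBFK₁] and [BBFK₂]. Constructing a pairing from a refinement and Brion's formula [Bri] is the method of [BBFK₁], and the description by residues follows [BBFK₂]. The topological counterparts of our sheaves in positive characteristic are the parity sheaves of [JMW], which are known to be self-dual. A matroid analogue appears in [BHMPW], and degenerate linear spans occur in [Ka₂]. The square root argument for (b) is a standard device in the theory of hermitian forms, cf. [QSS].

For Stanley–Reisner rings, the Radical Theorem is due to Schenzel [Sch], Novik and Swartz [NS], and Murai, Novik and Yoshida [MNY]. Singular simplicial complexes are studied in [MNS], and [ABN] relates the intersection cohomology of polytopes to the Betti numbers of subcomplexes. What is new here is the naturality theory in the absence of (V), with its sharp range, and the Radical Theorem for non-simplicial fans.

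## 0. Preliminaries

**0.1** Let $R,\kappa,p,V,A$ be as above, with any $n\ge 0$. Let $\mathfrak m$ be the homogeneous maximal ideal of $A$, so that $A/\mathfrak m=\kappa$, and put $\overline M=M/\mathfrak mM$ for a graded module $M$.

There is a faithfully flat extension $R\subset R'$ of the same type with infinite residue field. For a field take $R(z)$. For a valuation ring with uniformizer $\varpi$, take the completion of $R[z]_{(\varpi)}$.

**0.2** Let $X$ be a finite regular CW complex. We call the cone over a cell of dimension $d-1$ a *$d$-cone*; the empty cell gives the zero cone $o$. A *fan over $R$* is the poset $\Delta$ of these cones, together with direct summands $V_\sigma\subset V$ of rank $\dim\sigma$ such that $V_\tau\subset V_\sigma$ for $\tau\preceq\sigma$. Distinct facets of a cone may have the same $V_\tau$. The main examples are these.

1. A real fan, with the linear spans of its cones.
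2. A rational fan in a lattice $N$, with $V=N\otimes R$ and $V_\sigma=N_\sigma\otimes R$, where $N_\sigma=N\cap\operatorname{span}\sigma$.
3. The cone over a polytopal complex of dimension $n-1$ in $\mathbf R^m\times\{1\}$, with the images of the spans under a generic linear map $\mathbf R^{m+1}\to\mathbf R^n$.

We orient all cells, vertices positively. For a facet $\tau\prec_1\sigma$, we write $\varepsilon^\sigma_\tau=\pm1$ for the incidence number in the augmented cellular chain complex. The subfan of all faces of $\sigma$ is $\langle\sigma\rangle$, and that of its proper faces is $\partial\sigma$. A *wall* is an $(n-1)$-cone.

The fan is *normal* if it satisfies three conditions:

- all maximal cones have dimension $n$;
- each wall lies in at most two of them;
- any two maximal cones containing a cone $\gamma$ are joined by a chain of maximal cones in which neighbours share a wall containing $\gamma$.

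The walls lying in only one maximal cone generate the subfan $\partial\Delta$, which may be empty. A normal fan is *oriented* if $\varepsilon^\sigma_\tau+\varepsilon^{\sigma'}_\tau=0$ in $R$ whenever $\sigma\ne\sigma'$ share the wall $\tau$. Connected oriented homology manifolds of dimension $n-1$, with or without boundary, give normal oriented fans.

**0.3** Put $A_\sigma=S(V_\sigma^*)$. These rings form the structure sheaf $\mathcal A$. By a *sheaf* $\mathcal F$ we mean a family of graded $A_\sigma$-modules $F_\sigma$ with compatible restriction maps to faces. Sheaf homomorphisms have degree zero. We write $F_\Lambda=\mathcal F(\Lambda)$ for the sections on a subfan $\Lambda$, and $F_{(\Lambda,\Lambda')}$ for those vanishing on a subfan $\Lambda'\subset\Lambda$. The sheaf is *flabby* if all maps $F_\sigma\to F_{\partial\sigma}$ are onto. Then every section on a subfan extends to $\Delta$.

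A *refinement* $\pi:\hat\Delta\to\Delta$ is a fan in $V$ whose cell complex subdivides $X$, with $V_\gamma\subset V_{\pi(\gamma)}$. Here $\pi(\gamma)$ is the smallest cone containing $\gamma$. If $\gamma$ and $\pi(\gamma)$ have the same dimension, we orient them alike. The subfan $\hat\sigma=\pi^{-1}\langle\sigma\rangle$ is a normal oriented fan in $V_\sigma$, with boundary $\pi^{-1}(\partial\sigma)$. The direct image is given by $(\pi_*\mathcal F)_\sigma=F_{\hat\sigma}$, and it preserves flabbiness.

A fan is *smooth* if $X$ is a simplicial complex and each $V_\sigma$ is the direct sum of the $V_\varrho$ for its rays $\varrho$. Then $\mathcal A$ is flabby, and $\mathcal A(\Delta)$ is the Stanley–Reisner ring $R[X]$.

If $\kappa$ is infinite, the barycentric subdivision of any fan can be made a smooth refinement. To do so, choose for each $\sigma\ne o$ a vector $v_\sigma\in V_\sigma$ whose reduction lies in no $V_\tau\otimes\kappa$ with $\tau\in\partial\sigma$. The vectors belonging to a chain of cones are then independent over $\kappa$, so they form a basis of a direct summand.

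**0.4** We use two facts on Stanley–Reisner rings, see [BH, 5.3] and, for pairs, [AS, §1].

*Reisner's theorem.* The ring $\kappa[K]$ of a simplicial complex $K$ is Cohen–Macaulay if and only if every link, including $K$ itself, has reduced homology only in its top dimension. This condition depends only on the underlying space, which is then called Cohen–Macaulay over $\kappa$. It holds for balls and spheres, and over $\mathbf R$ for quasi-convex real fans [BBFK₁, §4].

For a smooth fan on such a complex of dimension $n-1$, the $A$-module $R[K]$ is free. Indeed, it is finitely generated and $R$-flat, and $\kappa[K]$ is free over $A\otimes\kappa$.

*Hochster's formula.* Let $L$ be a possibly void subcomplex of $K$, and $S=\ker(\kappa[K]\to\kappa[L])$. The local cohomology $H^j_{\mathfrak m}(S)$ vanishes in multidegree $a$ unless $a\le0$ and the support of $a$ is a face $F$. In that case
$$H^j_{\mathfrak m}(S)_a\cong\tilde H^{\,j-|F|-1}(\operatorname{lk}_KF,\operatorname{lk}_LF;\kappa).$$
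Multiplication by a variable is bijective between two such multidegrees with the same support, since it identifies the corresponding parts of the Čech complex. Cohomology relative to the void complex means reduced cohomology, and $\tilde\beta_j=\dim\tilde H^j$.

## 1. Pure Sheaves with General Coefficients

The elementary theory of [BBFK₁] and [BreLu₁] carries over. We record what is needed.

**1.1 Definition.** A sheaf $\mathcal F$ is *pure* if it is flabby and each $F_\sigma$ is a finitely generated free $A_\sigma$-module. A *minimal extension sheaf* is a pure sheaf $\mathcal E$ with $E_o=R$ such that $\overline E_\sigma\to\overline E_{\partial\sigma}$ is bijective for all $\sigma\ne o$. A homomorphism between sheaves with stalk $R$ at $o$ is *normalized* if it is the identity there.

One constructs $\mathcal E$ inductively, taking for $E_\sigma$ a minimal graded free cover of $E_{\partial\sigma}$. The construction commutes with the extension $R\subset R'$. On a smooth fan, $\mathcal A$ is a minimal extension sheaf.

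**1.2 Lemma.** *(i) A homomorphism from a pure sheaf to a flabby sheaf, defined on a subfan, extends to $\Delta$.*

*(ii) A normalized homomorphism of minimal extension sheaves is an isomorphism.*

*(iii) If $\nu\in\operatorname{End}\mathcal E$ vanishes at $o$, then $\nu$ is nilpotent in $(\operatorname{End}\mathcal E)\otimes\kappa$.*

*(iv) For a smooth refinement $\pi$, there is a decomposition $\pi_*\hat{\mathcal A}\cong\mathcal E\oplus\mathcal G$ into pure sheaves which is the identity at $o$.*

**Proof.** (i) Proceed cone by cone, using the freeness of the source and the flabbiness of the target.

(ii) If $\varphi_{\partial\sigma}$ is bijective, then so is $\overline\varphi_\sigma$ by minimality. Hence so is $\varphi_\sigma$, by Nakayama's lemma.

(iii) The endomorphisms vanishing at $o$ form a two-sided ideal of the finite $R$-algebra $\operatorname{End}\mathcal E$. By (ii), it lies in the Jacobson radical.

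(iv) The sheaf $\pi_*\hat{\mathcal A}$ is pure, by 0.4 applied to each $\hat\sigma$. By (i), there are normalized maps $\mathcal E\to\pi_*\hat{\mathcal A}\to\mathcal E$. Their composition is invertible by (ii). ∎

## 2. Self-Duality by Residues

The construction of the dual sheaf in [BBFK₂] flattens the boundary of a convex cone. That is not available here, so we work with the pairings themselves.

Put $\omega_\sigma=A_\sigma\otimes\det V_\sigma^*$, with the second factor in degree $\dim\sigma$, and $\omega=A\otimes\det V^*$. A *hyperplane* in $V_\sigma$ is the kernel $H$ of a surjective linear form $h$. This form is a prime element of the factorial ring $A_\sigma$. A *form with simple poles* is a quotient $\eta/(h_1\cdots h_r)$, where $\eta\in\omega_\sigma$ and the $h_i$ define distinct hyperplanes. Its residue along $H$ is the rational form on $H$ defined by
$$\operatorname{res}_H\Bigl(\frac fh\otimes(h\wedge\alpha)\Bigr)=f|_H\otimes\alpha|_H ,$$
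for $f$ without pole along $H$. A form with simple poles lies in $\omega_\sigma$ if and only if all its residues vanish.

**2.1 Definition.** A *correlation* on a sheaf $\mathcal F$ is a family of $A_\sigma$-bilinear maps $b_\sigma$ of degree zero, from $F_\sigma\times F_\sigma$ to the forms with simple poles on $V_\sigma$, such that
$$\operatorname{res}_Hb_\sigma(s,t)=\sum_{\tau\prec_1\sigma,\ V_\tau=H}\varepsilon^\sigma_\tau\,b_\tau(s|_\tau,t|_\tau)\tag{2.1.1}$$
for every hyperplane $H\subset V_\sigma$. A *duality correlation* is a correlation on $\mathcal E$ for which $b_o$ is the multiplication of $R$.

If $s$ or $t$ vanishes on $\partial\sigma$, then $b_\sigma(s,t)\in\omega_\sigma$. We call a symmetric correlation *perfect* if all the maps
$$F_\sigma\longrightarrow\operatorname{Hom}(F_{(\sigma,\partial\sigma)},\omega_\sigma),\qquad s\longmapsto b_\sigma(s,\cdot),\tag{2.1.2}$$
are bijective.

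Let $h_\sigma$ be the product of equations of the distinct hyperplanes among the $V_\tau$, $\tau\prec_1\sigma$. Then $h_\sigma F_\sigma\subset F_{(\sigma,\partial\sigma)}$. Hence (2.1.2) determines $b_\sigma$, and $h_\sigma b_\sigma$ has values in $\omega_\sigma$.

For real fans, the target of (2.1.2) is the stalk of the dual sheaf of [BBFK₂, 2.1], and (2.1.1) expresses compatibility with its restriction maps. Up to sign conventions, we thus recover the duality correlations of that article.

**2.2 Example.** On a smooth fan, let $x_1,\dots,x_d$ be the coordinates dual to generators of the rays of $\sigma$, in positive order. Put
$$b_\sigma(f,g)=\frac{fg}{x_1\cdots x_d}\otimes(x_1\wedge\dots\wedge x_d).$$
This is a correlation on $\mathcal A$, because the residue along $x_i=0$ carries the sign $(-1)^{i-1}$. It is perfect, because $A_{(\sigma,\partial\sigma)}=x_1\cdots x_dA_\sigma$.

**2.3 Proposition.** *Let $b$ be a perfect correlation on a pure sheaf $\mathcal F$, and let $\Delta$ be normal and oriented. Then*
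$$\langle s,t\rangle=\sum_{\dim\sigma=n}b_\sigma(s|_\sigma,t|_\sigma)$$
*is a dual pairing $F_\Delta\times F_{(\Delta,\partial\Delta)}\to\omega$. That is, it identifies each factor with the module of homomorphisms from the other one to $\omega$.*

**Proof.** In a residue of $\langle s,t\rangle$, the two contributions of an inner wall cancel, and boundary walls contribute zero. So the values lie in $\omega$.

Let $P$ be either of the two modules, and let $\chi:P\to\omega$ be a homomorphism. The submodule
$$P_0=\bigoplus_{\dim\sigma=n}F_{(\sigma,\partial\sigma)}\subset P$$
has a torsion quotient. By perfectness, there are unique $s_\sigma\in F_\sigma$ such that
$$\chi(t)=\sum_{\dim\sigma=n} b_\sigma(s_\sigma,t|_\sigma)$$
holds on $P_0$, and hence on $P$. It remains to see that the $s_\sigma$ form a section, which vanishes on $\partial\Delta$ if $P=F_\Delta$.

Let $\tau$ be a wall and $t_0\in F_{(\tau,\partial\tau)}$. Extend $t_0$ by zero to all other cones of dimension less than $n$, and then by flabbiness to a global section $t$. If $\tau$ is an inner wall, or if $P=F_\Delta$, then $t\in P$. The residue of $\chi(t)$ along $V_\tau$ gives
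$$0=b_\tau\Bigl(\sum_{\sigma\succ_1\tau}\varepsilon^\sigma_\tau s_\sigma|_\tau\,,\ t_0\Bigr).$$
Since $t_0$ is arbitrary, the first argument vanishes. Thus the $s_\sigma$ agree on inner walls, and they vanish on boundary walls if $P=F_\Delta$. By normality, they agree on all common faces. ∎

Applied to $\langle\sigma\rangle$ in $V_\sigma$, the proposition gives
$$F_{(\sigma,\partial\sigma)}\cong\operatorname{Hom}(F_\sigma,\omega_\sigma).\tag{2.3.1}$$
So if $F_\sigma$ has a basis in the degrees $q_i$, then $F_{(\sigma,\partial\sigma)}$ has one in the degrees $\dim\sigma-q_i$.

**2.4 Lemma.** *Let $b$ be a perfect correlation on a pure sheaf $\mathcal F$. Then $\varphi\mapsto b(\varphi\,\cdot,\cdot)$ is a bijection from $\operatorname{End}\mathcal F$ onto the set of all correlations on $\mathcal F$.*

**Proof.** Let $c$ be a correlation. By (2.1.2), there are unique maps $\varphi_\sigma$ with $c_\sigma(s,t)=b_\sigma(\varphi_\sigma s,t)$, first for $t\in F_{(\sigma,\partial\sigma)}$ and then for all $t$.

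Let $\tau\prec_1\sigma$ and $t_0\in F_{(\tau,\partial\tau)}$. Extend $t_0$ by zero to $\partial\sigma$ and then to $t\in F_\sigma$. Taking residues along $V_\tau$, we find
$$c_\tau(s|_\tau,t_0)=b_\tau\bigl((\varphi_\sigma s)|_\tau,t_0\bigr).$$
Hence $(\varphi_\sigma s)|_\tau=\varphi_\tau(s|_\tau)$, and $\varphi$ is a sheaf homomorphism. ∎

In particular, each endomorphism $\varphi$ has an adjoint endomorphism $\varphi^*$, defined by $b(\varphi^*s,t)=b(s,\varphi t)$.

**2.5 Direct images.** Let $b$ be a correlation on a pure sheaf $\mathcal F$ on a refinement $\hat\Delta$. Put
$$(\pi_*b)_\sigma=\sum_{\gamma\in\hat\sigma,\ \dim\gamma=\dim\sigma}b_\gamma .$$
The residues at the inner walls of $\hat\sigma$ cancel, and the remaining ones add up to the right hand side of (2.1.1). So $\pi_*b$ is a correlation on $\pi_*\mathcal F$, with the same global pairing as $b$. If $b$ is perfect, then so is $\pi_*b$, by 2.3 applied to each $\hat\sigma$.

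**2.6 Theorem.** *On every fan over $R$, the sheaf $\mathcal E$ has a perfect duality correlation $b$. The duality correlations are exactly the $b(\varphi\,\cdot,\cdot)$, where $\varphi$ is a normalized automorphism.*

**Proof.** The second statement follows from the first, by 2.4 and 1.2 (ii).

Assume first that $\kappa$ is infinite. Choose a smooth refinement and write $\mathcal F=\pi_*\hat{\mathcal A}=\mathcal E\oplus\mathcal G$. By 2.2 and 2.5, the sheaf $\mathcal F$ has a perfect correlation $c$. We show that its restriction $b$ to $\mathcal E$ is perfect.

Let $e$ be the projector onto $\mathcal E$. Under (2.1.2), its adjoint $e^*$ corresponds to composition with $e$. Hence $c_\sigma$ identifies $e^*F_\sigma$ with $\operatorname{Hom}(E_{(\sigma,\partial\sigma)},\omega_\sigma)$. In particular, $e^*F_\sigma$ is torsion-free of the same rank as $E_\sigma$.

The endomorphism $ee^*|_{\mathcal E}$ is normalized, hence invertible. So $e^*:E_\sigma\to e^*F_\sigma$ is split injective, and therefore bijective. For sections $s,t$ of $\mathcal E$ we have
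$$c(e^*s,t)=c(s,et)=b(s,t),$$
which proves that $b$ is perfect.

Now let $\kappa$ be finite. Fix homogeneous bases $(e_i)$ of the modules $E_\sigma$, and regard the finitely many coefficients of the forms $h_\sigma b_\sigma(e_i,e_j)\in\omega_\sigma$ as unknowns. Symmetry, the condition at $o$, and (2.1.1) with denominators cleared form a system of inhomogeneous linear equations over $R$. It is solvable over the extension $R'$ of 0.1, hence over $R$ by faithful flatness.

Let $b$ be a solution. Over $R'$, it differs from a perfect correlation by an automorphism, so it is perfect there. The bijectivity of (2.1.2) descends to $R$. ∎

## 3. The Intersection Product and its Naturality

The *intersection product* of a duality correlation is the pairing defined by the sum in 2.3.

**3.1 Proof of the Poincaré Duality Theorem.** (a) Existence and duality follow from 2.6 and 2.3. To prove freeness, we may replace $R$ by $R'$. Then $E_\Delta$ is a direct summand of $\hat{\mathcal A}(\hat\Delta)$ for a smooth refinement, and this module is free by 0.4. Hence $E_\Delta$ and its dual are free.

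(b) By 2.6, the correlation $b$ is perfect, and $b'=b(\varphi\,\cdot,\cdot)$ with $\varphi=1+\nu$ and $\nu_o=0$. The symmetry of $b'$ means that $\varphi^*=\varphi$. The series
$$\psi=\sum_{j\ge0}\binom{1/2}{j}\nu^j$$
has coefficients in $\mathbf Z[\frac12]$. By 1.2 (iii), it terminates if $R$ is a field, and it converges $\varpi$-adically otherwise. Its sum is normalized and self-adjoint, and $\psi^2=\varphi$. Hence $b'(s,t)=b(\psi s,\psi t)$.

Any other solution $\psi'$ satisfies $\psi'^2=\varphi$. So it commutes with $\varphi$ and with $\psi$, and
$$(\psi'-\psi)(\psi'+\psi)=0.$$
The endomorphism $\frac12(\psi'+\psi)$ is normalized, hence invertible. Thus $\psi'=\psi$.

(c) By 2.6, uniqueness fails if and only if there is an endomorphism $\nu\ne0$ with $\nu_o=0$. This happens if and only if, for some $\sigma\ne o$, there is a non-zero homomorphism $E_\sigma\to E_{(\sigma,\partial\sigma)}$ of degree zero. For one direction, take a minimal cone with $\nu_\sigma\ne0$. For the other, extend the homomorphism by zero on $\partial\sigma$ and apply 1.2 (i).

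Let $q$ be the largest degree of a basis element of $E_\sigma$. By (2.3.1), the smallest such degree for $E_{(\sigma,\partial\sigma)}$ is $\dim\sigma-q$. So a non-zero homomorphism exists exactly when $q\ge\dim\sigma-q$. ∎

**3.2 Proof of the Compatibility Theorem.** The map $\iota$ exists by 1.2 (i). Let $b$ and $\hat b$ be the given correlations. By 2.5, the formula
$$b'(s,t)=(\pi_*\hat b)(\iota s,\iota t)$$
defines a symmetric duality correlation on $\mathcal E$. Take $\psi$ from part (b) above. Then $\iota\psi^{-1}$ pulls $\pi_*\hat b$ back to $b$, and summation over the $n$-cones gives the assertion. Under (V) we have $b'=b$, so $\psi=\mathrm{id}$. ∎

We now make functoriality precise. Consider the category of rational cones $(\sigma,N_\sigma)$ of dimension at most $n$. A morphism $\tau\to\sigma$ is an isomorphism of $(\tau,N_\tau)$ onto a face of $\sigma$ with its lattice.

A *functorial choice of $\mathcal E$* is a contravariant functor $\sigma\mapsto E_\sigma$ of graded modules over the rings $A_\sigma$ that yields a minimal extension sheaf on each $\langle\sigma\rangle$. A *functorial correlation* assigns a form $b_\sigma$ to each oriented cone. These forms are required to constitute duality correlations, to change sign with the orientation, and to be preserved by isomorphisms of oriented cones.

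Such data give sheaves and correlations on all rational fans of dimension at most $n$, compatible with lattice isomorphisms and with passage to subfans.

**3.3 Proof of the Naturality Theorem.** *Existence.* Let $p=0$ or $p>n$. Then $2$ is invertible in $R$, since $n\ge2$.

The automorphism group $G$ of a cone $\sigma\ne o$ permutes the primitive generators of the rays. So it is finite and fixes their sum. An element of prime order $r$ has the eigenvalue $1$ and, being rational, all primitive $r$-th roots of unity as eigenvalues. Hence $r\le\dim\sigma\le n$, and $|G|$ is invertible in $R$.

Assume that the data are defined in dimensions less than $d$. It suffices to extend them $G$-equivariantly to one cone $\sigma$ in each isomorphism class of $d$-cones, and to transport the result to the others.

By induction, $G$ acts on $E_{\partial\sigma}$. The graded $\kappa[G]$-module $\overline E_{\partial\sigma}$ is projective by Maschke's theorem. As $R$ is complete, it lifts to a graded projective $R[G]$-module $P$. The map $P\to\overline E_{\partial\sigma}$ lifts equivariantly to $E_{\partial\sigma}$. Then
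$$E_\sigma=A_\sigma\otimes_RP$$
is an equivariant minimal free cover of $E_{\partial\sigma}$.

Choose any perfect duality correlation $c$ on $\langle\sigma\rangle$. By 2.4, the correlation already given on $\partial\sigma$ has the form $c(\varphi\,\cdot,\cdot)$. Extending $\varphi$ by 1.2 (i), we extend that correlation to $\sigma$. The possible extensions form an affine space over $R$, on which $G$ and the exchange of the two arguments act. Averaging over $G\times\mathbf Z/2$ gives a symmetric invariant extension.

*Uniqueness.* Given two choices, we construct a natural normalized homomorphism between them by the same induction: extend it from $\partial\sigma$ to $\sigma$ by 1.2 (i), and average over $G$. It is an isomorphism by 1.2 (ii).

It remains to compare two functorial symmetric correlations on the same sheaves. Take on each $\langle\sigma\rangle$ the automorphism $\psi$ of 3.1 (b). By their uniqueness, these automorphisms commute with restriction to faces and with isomorphisms. So they form a natural isometry.

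*Non-existence.* Let $0<p\le n$, and let $G=\langle g\rangle$ be cyclic of order $p$. In the lattice $N=\mathbf Z[G]$, consider the vectors
$$v_i=g^i(1+p-g),\qquad 0\le i<p .$$
They are linearly independent, since $1+p$ is not an eigenvalue of $g$. So they span a $G$-stable simplicial cone $\sigma$ of dimension $p$. Modulo $p$, their only linear relation, up to scalars, is $\sum v_i=0$. Hence $\partial\sigma$ is smooth over $R$.

Suppose that $\mathcal E$ has been chosen functorially. Then $G$ acts on $E_\sigma$, and it fixes the unique section $1$ of degree zero that extends $1\in E_o$. Multiplication with this section identifies $\mathcal A$ and $\mathcal E$ equivariantly on $\partial\sigma$. In degree one, evaluation at the $v_i$ therefore gives an equivariant surjection
$$\varrho:E^1_\sigma\otimes\kappa\longrightarrow\kappa^p,$$
where $G$ permutes the coordinates cyclically.

The submodule $U=(V_\sigma^*\otimes\kappa)\cdot1$ is mapped onto the hyperplane
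$$Z=\Bigl\{c\in\kappa^p\ ;\ \sum c_i=0\Bigr\}.$$
By minimality, $U$ has codimension one in $E^1_\sigma\otimes\kappa$. On the other hand, $U\cong\kappa[G]$ is an injective $\kappa[G]$-module. So it has a $G$-stable complement $\kappa e$.

A group of order $p$ acts trivially on a line in characteristic $p$. Hence $\varrho(e)$ is a constant vector $(c,\dots,c)$. This vector lies in $Z$, because $pc=0$. So $\varrho$ is not onto, a contradiction. ∎

**3.4 Examples.** Let $u,t$ be the coordinates on $\mathbf Z^2$. Let $\sigma$ be spanned by $(1,0)$ and $(q,m)$, where $m\ge2$ and $q$ are coprime, and put $h=mu-qt$. Consider a free cover of $E_{\partial\sigma}$ with a basis $1,e$ of degrees $0,1$. After subtracting a linear form, we may assume that $e$ restricts to $au$ on the first ray and to $0$ on the second. With respect to the volume form $u\wedge t$, the solutions of (2.1.1) are
$$b_\sigma(1,1)=\frac m{th},\qquad b_\sigma(1,e)=b_\sigma(e,1)=\frac at,\qquad b_\sigma(e,e)=\frac{a^2u}t+c ,$$
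with an arbitrary constant $c$.

(i) Let $R$ be a field whose characteristic divides $m$. For $a=1$, this cover is the minimal one. So (V) fails, and there is a line of duality correlations. The normalized automorphisms are given by $e\mapsto e+\lambda t$, and they replace $c$ by $c+2\lambda$. In characteristic two, no two of these symmetric correlations are isometric.

(ii) Over $\mathbf Z$, the smallest free covers again have rank two. The Gram determinant is
$$\frac{mc+qa^2}{th}.$$
If $b$ is perfect, this must be a unit of $\mathbf Z[u,t,(th)^{-1}]$, so $mc+qa^2=\pm1$. For $m=5$ and $q=2$, that equation has no solution modulo $5$. Hence no smallest free cover over $\mathbf Z$ carries a perfect duality correlation.

(iii) Condition (V) also fails over $\mathbf R$ for non-convex cones. Let $\sigma\subset\mathbf R^4$ be the cone over a polyhedral ball with triangular faces. Then $\overline E{}^2_\sigma$ is dual to the space of self-stresses of its edge framework [Lee]. This space is non-zero if the framework is infinitesimally flexible, as it is for Jessen's icosahedron.

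## 4. The Reduced Pairing beyond Quasi-Convex Fans

In this section, $R=\kappa$ is a field. For a finitely generated graded $A$-module $M$, put
$$\operatorname{rad}M=\{\overline x\in\overline M\ ;\ f(x)\in\mathfrak m\text{ for all }f\in\operatorname{Hom}_A(M,A)\}.$$
Since (PD) is a dual pairing, the radicals of its reduction are $\operatorname{rad}E_\Delta$ and $\operatorname{rad}E_{(\Delta,\partial\Delta)}$.

For a bounded cochain complex $C$ of graded $A$-modules, let $\operatorname{Tor}_s(C)$ be the cohomology in degree $-s$ of its tensor product with the Koszul resolution $A\otimes\bigwedge^\bullet V^*$ of $\kappa$. A superscript $k$ denotes the part of internal degree $k$.

Let $\Gamma(M)$ be the Čech complex $M\to\bigoplus_iM[\theta_i^{-1}]\to\cdots$ for a basis $\theta_1,\dots,\theta_n$ of $V^*$. Its cohomology is $H^\bullet_{\mathfrak m}(M)$. Put
$$\Gamma'(M)=\ker\bigl(\Gamma(M)\to H^n_{\mathfrak m}(M)\bigr),$$
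where the target is placed in cohomological degree $n$. The cohomology of $\Gamma'(M)$ consists of the modules $H^j_{\mathfrak m}(M)$ with $j<n$.

**4.1 Lemma.** *There are natural isomorphisms*
$$\operatorname{Tor}_0(\Gamma'(M))\cong\operatorname{rad}M,\qquad\operatorname{Tor}_s(\Gamma'(M))\cong\operatorname{Tor}_s(M)\quad(s\ge1).$$

**Proof.** A module on which some $\theta_i$ is invertible has vanishing $\operatorname{Tor}$. Therefore $\operatorname{Tor}_s(\Gamma(M))=\operatorname{Tor}_s(M)$.

The quotient $\Gamma(M)/\Gamma'(M)$ has $\operatorname{Tor}_s=\operatorname{Tor}_{s+n}(H^n_{\mathfrak m}(M))$, which vanishes for $s\ge1$. This gives the second isomorphism and an exact sequence
$$0\to\operatorname{Tor}_0(\Gamma'(M))\to\overline M\xrightarrow{\ \alpha_M\ }\operatorname{soc}H^n_{\mathfrak m}(M)\otimes\det V^*,$$
natural in $M$.

The map $\alpha_A$ is injective, since $\Gamma'(A)$ is acyclic. By naturality, $\ker\alpha_M\subset\operatorname{rad}M$. By graded local duality [BH, 3.6], the graded dual of $H^n_{\mathfrak m}(M)$ is $\operatorname{Hom}(M,\omega)$. So the maps $H^n_{\mathfrak m}(f)$ with $f\in\operatorname{Hom}(M,A)$ have no common kernel. This gives the opposite inclusion. ∎

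Let $\Delta$ be any fan over $\kappa$, and let $\Lambda$ be a possibly empty subfan with cell complex $Y$. Let $(K,L)$ be the barycentric subdivision of $(X,Y)$, with $L$ void if $\Lambda$ is empty. We put
$$\delta_{k,s}=\sum_{F\in K,\ 0<|F|<n-k+s}\binom{n-|F|}k\,\tilde\beta_{k-s-1}(\operatorname{lk}_KF,\operatorname{lk}_LF).$$
Only the cohomology of links below the degree $n-|F|-1$ enters this sum.

**4.2 Theorem.** *For $M=E_{(\Delta,\Lambda)}$ and $0\le k<n$, one has*
$$-\delta_{k,1}\ \le\ \dim(\operatorname{rad}M)^k-\binom nk\tilde\beta_{k-1}(X,Y)\ \le\ \delta_{k,0},$$
*and $(\operatorname{rad}M)^k=0$ for $k\ge n$. If all the numbers $\delta_{k,s}$ vanish, then moreover*
$$\dim\operatorname{Tor}_s(M)^k=\binom nk\tilde\beta_{k-s-1}(X,Y)\qquad(s\ge1).$$

**Proof.** All dimensions in question are unchanged by field extensions, so we may assume $\kappa$ infinite. Make the barycentric subdivision a smooth refinement, and write $\mathcal F=\pi_*\hat{\mathcal A}=\mathcal E\oplus\mathcal G$. The module $S$ of 0.4 then decomposes as
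$$S=M\oplus G_{(\Delta,\Lambda)}.$$
As $\kappa[K]$ is finite over $A$, local cohomology may be computed over either ring.

*Step 1: The complement has no local cohomology in non-negative internal degrees.* Let $\sigma$ be a $d$-cone. Both $F_\sigma$ and $E_\sigma$ are non-negatively graded, with one-dimensional part of degree zero. By (2.3.1), both $F_{(\sigma,\partial\sigma)}$ and $E_{(\sigma,\partial\sigma)}$ have a basis in degrees at most $d$, with exactly one element of degree $d$. Hence $G_{(\sigma,\partial\sigma)}$ is free over $A_\sigma$ with a basis in degrees less than $d$.

The local cohomology of $A_\sigma$ lies in degrees at most $-d$. So that of $G_{(\sigma,\partial\sigma)}$ lies in negative degrees. By flabbiness, $G_{(\Delta,\Lambda)}$ has a filtration with the quotients $G_{(\sigma,\partial\sigma)}$, $\sigma\notin\Lambda$. This proves the claim.

By Hochster's formula, $H^j_{\mathfrak m}(M)$ therefore vanishes in positive degrees and equals $\tilde H^{j-1}(X,Y)$ in degree zero.

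*Step 2: The non-negative part.* Let $C_+\subset\Gamma'(M)$ be the subcomplex of elements of non-negative internal degree. By Step 1, its projection onto the part of degree zero is a quasi-isomorphism. The ideal $\mathfrak m$ acts trivially on that part. Hence
$$\operatorname{Tor}_s(C_+)^k\cong\textstyle\bigwedge^kV^*\otimes\tilde H^{k-s-1}(X,Y)\qquad\text{for }k-s<n,$$
and this group vanishes for $k-s\ge n$.

*Step 3: The negative part.* Put $C_-=\Gamma'(M)/C_+$. We claim that
$$\dim\operatorname{Tor}_s(C_-)^k\le\delta_{k,s}.$$
Since $M$ is a direct summand of $S$, it suffices to prove this with $S$ in place of $M$.

Filter the negative part of $H^j_{\mathfrak m}(S)$, $j<n$, by the size of the support of the multidegree. By 0.4, the quotients are sums of the modules
$$\tilde H^{\,j-|F|-1}(\operatorname{lk}_KF,\operatorname{lk}_LF)\otimes H^{|F|}_{\mathfrak m}(A_F),\qquad F\ne\emptyset .$$
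Here $A_F=S(V_F^*)$ is the polynomial ring of the cone over $F$. Its Čech complex has cohomology only in degree $|F|$. Therefore
$$\operatorname{Tor}_{s+j}\bigl(H^{|F|}_{\mathfrak m}(A_F)\bigr)=\operatorname{Tor}_{s+j-|F|}(A_F)=\textstyle\bigwedge^{s+j-|F|}(V/V_F)^*,$$
concentrated in internal degree $s+j-|F|$. So only $j=k-s+|F|$ contributes to internal degree $k$. Summing over the faces with $j<n$ gives the claim.

By 4.1, there is an exact sequence
$$\operatorname{Tor}_1(C_-)\to\operatorname{Tor}_0(C_+)\to\operatorname{rad}M\to\operatorname{Tor}_0(C_-).$$
It yields the two inequalities. It also yields the vanishing for $k\ge n$, since then $\delta_{k,0}=0$. If all $\delta_{k,s}$ vanish, then $\operatorname{Tor}_s(C_+)=\operatorname{Tor}_s(\Gamma'(M))$ for all $s$, and 4.1 gives the last assertion. ∎

**4.3 Proof of the Radical Theorem.** Take $\Lambda=\emptyset$ or $\Lambda=\partial\Delta$. For a homology manifold, the pair of links of a non-empty face $F$ has cohomology only in degree $n-|F|-1$. So all $\delta_{k,s}$ vanish, and 4.2 gives the dimensions of the radicals.

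The Koszul complex shows that $h_k=\sum_s(-1)^s\dim\operatorname{Tor}_s(E_\Delta)^k$. For $k<n$, Theorem 4.2 turns this into
$$h_k=\dim IH^k(\Delta)+\binom nk\sum_{s\ge0}(-1)^s\tilde\beta_{k-s-1}(X).$$
This is the asserted formula. The equality with $\dim IH^{n-k}(\Delta,\partial\Delta)$ holds by the definition of the two quotients. ∎

**4.4 Corollary.** *Let $X$ be a complex of convex polytopes in some Euclidean space that is a connected oriented real homology manifold of dimension $n-1$, possibly with boundary. Let $g_\sigma$ be Stanley's $g$-polynomial of the cell under $\sigma$, with $g_o=1$, and define the generalized $h$-vector by*
$$\sum_kh_kt^k=\sum_{\sigma\in\Delta}t^{\dim\sigma}g_\sigma(1/t)\,(1-t)^{n-\dim\sigma}.$$
*Then the numbers*
$$h''_k=h_k-\binom nk\sum_{j=1}^k(-1)^{k-j}\tilde\beta_{j-1}(X),\qquad0<k<n,$$
*are non-negative. If $\partial X$ is empty, they satisfy $h''_k=h''_{n-k}$.*

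**Proof.** Use the third example of 0.2. By [Ka₁], the Poincaré polynomial of $\overline E_\sigma$ is $g_\sigma$ for every convex real cone. This is the only place where we use Hard Lefschetz. The module $E_\Delta$ has a filtration with the quotients $E_{(\sigma,\partial\sigma)}$. By (2.3.1), its Hilbert series is therefore $\sum h_kt^k/(1-t)^n$, and the Radical Theorem applies. ∎

The embedding in a Euclidean space supplies the modules $V_\sigma$. The corollary makes no claim about abstract polytopal complexes.

**4.5 Example.** For singular $X$, the radical need not be determined by the cell complex. Let $X$ be the suspension of a triangulated torus $T$, with apices $v,w$, and let $\Delta$ be a smooth real fan on $X$ with $n=4$. Then
$$E_\Delta=\mathbf R[T]\otimes B,\qquad B=\mathbf R[x,y]/(xy).$$
By the Künneth formula, the only local cohomology below degree $4$ is
$$H^3_{\mathfrak m}(E_\Delta)=H^1(T)\otimes H^1_{\mathfrak m}(B).$$
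So 4.1 gives $\operatorname{rad}E_\Delta\cong H^1(T)\otimes\operatorname{Tor}_2(B)$.

If $V_v\ne V_w$, then $B$ is the quotient of $A$ by a regular sequence of two linear forms and a quadric. The radical then has dimension $2$ in degree two. If $V_v=V_w$, then $B\cong A_v\oplus A_v[-1]$, and that dimension is $6$. Hence the inequalities of 4.2 cannot be replaced by an equality that involves only $X$.
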